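\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\loc}{_{\rm loc}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Courant's theorem for measurable coefficients]{On Courant's nodal
domain theorem for measurable coefficients and in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the nodal domains of eigenfunctions of divergence form operators
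with bounded measurable coefficients. We show that a $k$th eigenfunction,
$k\geq2$, has at most $q(k-1)$ nodal domains, where $q$ depends only on the
dimension and the ellipticity. We also show that $q=2$ is admissible for
continuous coefficients, for VMO coefficients, and for measurable
coefficients of small contrast. This was previously known for H\"older
coefficients. Both results extend to operators of $p$-Laplace type, and the
first one holds in doubling metric measure spaces with a Poincar\'e
inequality. Unique continuation is not used.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the eigenvalue problem
\begin{equation}\label{linear}
-\dv(A\nabla u)+Vu=\lambda\rho u
\end{equation}
in a connected open set $\Om\subset\R^n$, $n\geq2$, with Dirichlet or Neumann
boundary conditions. The matrix $A(x)$ is symmetric and measurable with
$I\leq A\leq\Lambda I$, the weight $\rho$ is positive, and $V$, $\rho$ and
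$1/\rho$ are bounded. The \emph{nodal domains} of an eigenfunction $u$ are the
components of $\{u\neq0\}$. We denote their number by $\nu(u)$.

Courant's theorem \cite{CH} states that $\nu(u)\leq k$ if $u$ belongs to the
$k$th eigenvalue. Its proof uses unique continuation. For $n\geq3$ this is
available if $A$ is Lipschitz, but it can fail if $A$ is only H\"older
continuous \cite{Miller}. Alessandrini \cite{Al98} proved that the theorem
remains true for measurable $A$ in the plane, and that
\begin{equation}\label{two}
\nu(u)\leq2(k-1),\qquad k\geq2,
\end{equation}
for H\"older continuous $A$ in all dimensions. In \cite[Problem~6.1]{Al20} he
asks for conditions on $A$, not implying unique continuation, under which
Courant's theorem survives. For the $p$-Laplacian, \eqref{two} is due to
Dr\'abek and Robinson \cite{DR}, and the case $k=2$ to Cuesta, de Figueiredo
and Gossez \cite{CFG}. In the settings where \eqref{two} is known,
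eigenfunctions are of class $C^1$ and Hopf's lemma holds. Both properties are
lost when $A$ is merely continuous.

For rougher coefficients two estimates are known. The first is
$\nu(u)\leq k+r-1$, where $r$ is the multiplicity of the eigenvalue; see
Keller and Schwarz \cite{KS}. The second is $\nu(u)\leq Ck$ for the Dirichlet
problem in a bounded domain. It follows from Pleijel's argument \cite{Pl},
and $C$ depends on $\Om$, $V$ and $\rho$. Asymptotic results of Pleijel's type
in non-smooth and degenerate settings can be found in \cite{DFV} and
\cite{FH}. As far as we know, it has been open for $n\geq3$ whether $\nu(u)$
can be bounded in terms of $k$, $n$ and $\Lambda$ alone, even for $k=2$ and
continuous $A$.

Our main result, Theorem~\ref{thm:main}, answers this question. For every
measurable $A$ we prove that
\begin{equation}\label{q}
\nu(u)\leq q(k-1),\qquad k\geq2,
\end{equation}
with $q=C(n)\Lambda^{(n-1)/2}$. The domain is arbitrary, and the constant does
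not depend on $\Om$, $V$, $\rho$ or the multiplicity. We prove \eqref{q} for
operators of $p$-Laplace type, $1<p<\infty$, in complete metric spaces with a
doubling measure and a $(1,p)$-Poincar\'e inequality. There $q$ depends only
on the structure constants.

Our second result, Theorem~\ref{thm:two}, gives \eqref{two} whenever $A$ has
small mean oscillation at each point outside a set of zero capacity and
countably many $C^1$ hypersurfaces. This covers continuous, VMO and $W^{1,2}$
coefficients, piecewise continuous coefficients with $C^1$ interfaces, and all
measurable coefficients with $\Lambda$ close to $1$. For these operators we
obtain Courant's own bound $\nu(u)\leq k$ when $k=2$. We obtain it for every
$k$ unless $u$ is a sum of two nonzero solutions whose product vanishes. We do
not prove $\nu(u)\leq k$ without this proviso, and we do not claim that the
power of $\Lambda$ in \eqref{q} is optimal.

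The proofs attach to each nodal domain a measure on the nodal set, namely the
flux of $u$ out of that domain. At most $k-1$ of these measures can be linearly
independent. It therefore suffices to bound the number of them that can charge
the same place. For harmonic measures of disjoint domains, such a bound was
found by Bishop \cite{Bishop}, and Tsirelson \cite{Ts} proved that the correct
number is two. In Section~\ref{sect:overlap} we follow the idea behind
Bishop's bound: a subsolution with thin support decays too fast to carry any
flux. In Section~\ref{sect:triple} we adapt the blow-up proof of Tsirelson's
theorem by Tolsa and Volberg \cite{TV}. Their proof uses Green functions and
analyticity. In their place we use a Harnack type estimate, proved by Moser's
method and the lemma of Bombieri and Giusti, and Hopf's lemma for the blow-up
limit.

\section{Preliminaries}

This section fixes the setting and lists the known results that we use. Our
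general reference for analysis on metric spaces is \cite{BB}.

\subsection{Metric measure spaces}

Let $1<p<\infty$ and $p'=p/(p-1)$. Let $(X,d)$ be a complete metric space with
more than one point, and let $\mu$ be a Borel measure with
\[
0<\mu(B(x,2r))\leq C_\mu\,\mu(B(x,r))<\infty
\]
for all balls. We write $N^{1,p}$ for the Newtonian Sobolev space, $N_0^{1,p}$
for the space with zero boundary values, and $g_f$ for the minimal $p$-weak
upper gradient of $f$. We assume the $(1,p)$-Poincar\'e inequality
\[
\fint_B|f-f_B|\,d\mu\leq C_Pr\Bigl(\fint_{\tau B}g_f^p\,d\mu\Bigr)^{1/p}
\]
for all balls $B$ of radius $r$ and all $f\in N^{1,p}(\tau B)$. Here
$\tau\geq1$, and $f_B$ is the mean of $f$ over $B$. Such a space is proper and
quasiconvex, and hence locally connected.

By Cheeger's theorem \cite{Ch}, see also \cite[Appendix~B]{BB}, there are an
integer $N$ and a linear operator $D$ which assigns to each $f\in
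N^{1,p}\loc$ an $\R^N$-valued function with
\[
C^{-1}g_f\leq|Df|\leq Cg_f,\qquad C=C(p,C_\mu,C_P,\tau).
\]
It obeys the product and chain rules, and $Df=0$ almost everywhere on each
level set of $f$. By \emph{the Euclidean case} we mean $X=\R^n$, $n\geq2$, with
Lebesgue measure and $D=\nabla$. Then $N^{1,p}=W^{1,p}$, and we write
$B_r=B(0,r)$.

\subsection{The eigenvalue problem}

Let $\Om\subset X$ be open and connected. Let $F(x,\xi)$ be measurable in
$x\in\Om$, and convex and of class $C^1$ in $\xi\in\R^N$, with
\begin{equation}\label{F}
F(x,t\xi)=|t|^pF(x,\xi),\qquad|\xi|^p\leq F(x,\xi)\leq\Lambda|\xi|^p.
\end{equation}
We put $\cA=p^{-1}\nabla_\xi F$ and suppress the variable $x$. Since $F^{1/p}$
is a norm, we have
\begin{equation}\label{A}
\cA(t\xi)=|t|^{p-2}t\cA(\xi),\quad\cA(\xi)\cdot\xi=F(\xi),\quad
|\cA(\xi)|\leq\Lambda^{1/p}F(\xi)^{1/p'}.
\end{equation}
The numbers $p$, $\Lambda$, $C_\mu$, $C_P$ and $\tau$ are called \emph{the
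data}. Unless stated otherwise, $C$ and $c$ are positive constants that depend
only on the data.

Let $V,\rho,1/\rho\in L^\infty(\Om)$ with $\rho>0$. Let $\cV$ be either
$N_0^{1,p}(\Om)$ or $N^{1,p}(\Om)$. An \emph{eigenfunction} with eigenvalue
$\lambda$ is a continuous function $u\in\cV\setminus\{0\}$ such that
\begin{equation}\label{eq}
\int_\Om\cA(Du)\cdot D\phi\,d\mu=\int_\Om W|u|^{p-2}u\phi\,d\mu,
\qquad W=\lambda\rho-V,
\end{equation}
for all $\phi\in\cV$. Continuity is no restriction, by the De
Giorgi--Nash--Moser theory; see \cite{KiSha} and \cite{GMP} for metric spaces.
We call a continuous function $u\in N^{1,p}\loc(\Om)$ a \emph{solution} if
\eqref{eq} holds for all $\phi$ in the class $\Lip_c(\Om)$ of compactly
supported Lipschitz functions.

Following \cite{DR}, we define
\[
\lambda_k=\inf_\gamma\ \max_{w\in\gamma(S^{k-1})}
\frac{\int_\Om(F(Dw)+V|w|^p)\,d\mu}{\int_\Om\rho|w|^p\,d\mu},
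\]
where $\gamma$ runs over the odd continuous maps from the unit sphere of
$\R^k$ to $\cV\setminus\{0\}$. This sequence is nondecreasing. For
\eqref{linear} it is the usual min-max sequence, by the Borsuk--Ulam theorem.
Our theorems assume only that $\lambda\leq\lambda_k$. They therefore apply
also to the eigenvalues defined by the Krasnoselskii genus, which are not
larger.

\begin{deff}\label{def:osc}
In the Euclidean case, a matrix function $A$ has \emph{oscillation at most}
$\delta$ if
\[
\limsup_{r\to0}\fint_{B(x,r)}|A-A_{B(x,r)}|\,dy\leq\delta
\]
for all $x\in\Om$ outside the union of a set of zero $p$-capacity and
countably many embedded $C^1$ hypersurfaces.
\end{deff}

\subsection{Sobolev's inequality and lower densities}

There is $\kappa>1$, depending only on the data, such that
\begin{equation}\label{sob}
\Bigl(\fint_B|f|^{\kappa p}\,d\mu\Bigr)^{1/(\kappa p)}
\leq Cr\Bigl(\fint_B|Df|^p\,d\mu\Bigr)^{1/p}
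\end{equation}
for all balls $B$ of radius $r<\diam X/3$ and all $f\in N_0^{1,p}(B)$; see
\cite{KiSha}.

Every Radon measure $\sigma$ on $\Om$ satisfies
\begin{equation}\label{density}
\liminf_{r\to0}\frac{\sigma(B(x,r))}{\mu(B(x,r))}>0
\qquad\text{for $\sigma$-a.e. }x.
\end{equation}
Indeed, let $G\Subset\Om$ be open and let $\eps>0$. Each point of $G$ at which
\eqref{density} fails is the center of a small ball $B\subset G$ with
$\sigma(5B)\leq\eps\mu(B)$. By the $5r$-covering lemma, these points form a
set of outer $\sigma$-measure at most $\eps\mu(G)$.

\subsection{The lemma of Bombieri and Giusti}

The next lemma goes back to \cite{BG} and \cite{Moser}. It is a special case
of the versions in \cite[Lemma~2.2.6]{SC} and \cite[Section~2.4]{MM}.

\begin{lemma}\label{BG}
Let $f$ be a positive continuous function on $\overline B_2\subset\R^n$, and
let $K,\theta>0$. Suppose that
\[
\sup_{B_r}f^s\leq\frac K{(R-r)^\theta}\int_{B_R}f^s\,dx
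\]
whenever $1\leq r<R\leq2$ and $0<s\leq1$. Suppose also that
$|\{x\in B_2:\log f>t\}|\leq K/t$ for all $t>0$. Then
$\sup_{B_1}f\leq C(n,K,\theta)$.
\end{lemma}

\section{Energy estimates for phases}

Here we study the restriction of an eigenfunction to one nodal domain. We
first define its flux. Then we derive a reverse H\"older inequality and a
logarithmic estimate. Until Section~\ref{sect:courant}, $W$ is an arbitrary
function in $L^\infty(\Om)$.

\begin{deff}
A continuous function $v\geq0$ in $N^{1,p}\loc(\Om)$ is a \emph{phase} if it
satisfies \eqref{eq} for all $\phi\in N^{1,p}(\Om)$ with compact support in
$\{v>0\}$. Phases $v_1,\dots,v_m$ are \emph{disjoint} if $v_iv_j=0$ for
$i\neq j$.
\end{deff}

\begin{lemma}\label{piece}
Let $u$ be an eigenfunction and let $U$ be one of its nodal domains. Then
$v=|u|\chi_U$ is a phase and belongs to $\cV$.
\end{lemma}

\begin{proof}
We may assume that $u>0$ in $U$. The set $U$ is open and $u=0$ on
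$\Om\cap\partial U$, so $v$ is continuous. For $t>0$, the function $(v-t)_+$
agrees near each point of $\Om$ with either $(u-t)_+$ or $0$. Hence it belongs
to $N^{1,p}(\Om)$, and its derivative is $\chi_{\{v>t\}}Du$. Letting $t\to0$
shows that $v\in N^{1,p}(\Om)$ and $Dv=\chi_UDu$. If $u\in N_0^{1,p}(\Om)$,
then $0\leq v\leq|u|$ implies $v\in N_0^{1,p}(\Om)$; see
\cite[Chapter~2]{BB}. Finally, $v$ is a phase because $v=u$ in $U$.
\end{proof}

\begin{lemma}\label{flux}
For every phase $v$ there is a unique nonnegative Radon measure $\sigma_v$ on
$\Om$ such that
\begin{equation}\label{star}
\int_\Om\cA(Dv)\cdot D(g(v)\phi)\,d\mu
=\int_\Om Wv^{p-1}g(v)\phi\,d\mu-g(0)\int_\Om\phi\,d\sigma_v
\end{equation}
for all $g\in C^1([0,\infty))$ and $\phi\in\Lip_c(\Om)$.
\end{lemma}

\begin{proof}
Let $\phi\geq0$ and $H_t=\min\{(v-t)_+/t,1\}$. The test function $H_t\phi$
gives
\[
\int_\Om H_t\bigl(Wv^{p-1}\phi-\cA(Dv)\cdot D\phi\bigr)\,d\mu
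=\frac1t\int_{\{t<v<2t\}}F(Dv)\phi\,d\mu\geq0.
\]
Let $t\to0$, and recall that $Dv=0$ almost everywhere on $\{v=0\}$. We find
that $\phi\mapsto\int(Wv^{p-1}\phi-\cA(Dv)\cdot D\phi)\,d\mu$ is a positive
functional on $\Lip_c(\Om)$. It is represented by a unique Radon measure
$\sigma_v$, and this proves \eqref{star} for constant $g$. If $g(0)=0$, we
test with $g((v-t)_+)\phi$ and let $t\to0$. The general case is the sum of
these two.
\end{proof}

We call $\sigma_v$ the \emph{flux} of $v$. For $t>0$, the phase $tv$ has flux
$t^{p-1}\sigma_v$. We write
\[
M_v(x,r)=\Bigl(\fint_{B(x,r)}v^p\,d\mu\Bigr)^{1/p}.
\]

\begin{lemma}\label{energy}
Let $v$ be a phase and let $B=B(x,r)$. Assume that $2B\Subset\Om$,
$6r<\diam X$ and $r^p\|W\|_\infty\leq1$. Then
\begin{align}
\Bigl(\fint_B|Dv|^p\,d\mu\Bigr)^{1/p}&\leq Cr^{-1}M_v(x,2r),\label{cacc}\\
\Bigl(\fint_Bv^{\kappa p}\,d\mu\Bigr)^{1/(\kappa p)}&\leq CM_v(x,2r),
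\label{RH}\\
\sigma_v(B)&\leq Cr^{-p}\mu(B)M_v(x,2r)^{p-1}.\label{fluxbound}
\end{align}
\end{lemma}

\begin{proof}
Choose $\eta\in\Lip_c(2B)$ with $0\leq\eta\leq1$, $\eta=1$ on $B$ and
$|D\eta|\leq C/r$. We use \eqref{star} with $g(t)=t$ and $\phi=\eta^p$. By
\eqref{A} and Young's inequality,
\[
\int_\Om|Dv|^p\eta^p\,d\mu\leq Cr^{-p}\int_{2B}v^p\,d\mu.
\]
This gives \eqref{cacc}. It also gives \eqref{RH}, by \eqref{sob} applied to
$\eta v$. The choice $g=1$ yields
\[
\sigma_v(B)\leq r^{-p}\int_{2B}v^{p-1}\,d\mu
+\frac Cr\int_{2B}(|Dv|\eta)^{p-1}\,d\mu,
\]
and \eqref{fluxbound} follows from H\"older's inequality.
\end{proof}

\begin{lemma}\label{log}
Let $v$ be a phase, $0\leq\eta\in\Lip_c(\Om)$ and $\eps>0$. Then
\begin{align*}
\int_\Om|D\log(v+\eps)|^p\eta^p\,d\mu
&\leq C\int_\Om\bigl(|D\eta|^p+\|W\|_\infty\eta^p\bigr)\,d\mu\\
&\qquad+C\eps^{1-p}\int_\Om\eta^p\,d\sigma_v.
\end{align*}
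\end{lemma}

\begin{proof}
Write $f=\log(v+\eps)$. With $g(t)=(t+\eps)^{1-p}$ and $\phi=\eta^p$, formula
\eqref{star} gives
\begin{align*}
(p-1)\int_\Om F(Df)\eta^p\,d\mu
&\leq p\int_\Om|\cA(Df)|\eta^{p-1}|D\eta|\,d\mu\\
&\qquad+\|W\|_\infty\int_\Om\eta^p\,d\mu+\eps^{1-p}\int_\Om\eta^p\,d\sigma_v.
\end{align*}
Now apply \eqref{A} and Young's inequality.
\end{proof}

\begin{lemma}\label{dichotomy}
Let $G\subset X$ be open and connected, and let $0\leq v\in N^{1,p}\loc(G)$.
Assume that $D\log(v+\eps)$ stays bounded in $L^p\loc(G)$ as $\eps\to0$. Then
either $v=0$ a.e.\ in $G$, or $v>0$ a.e.\ in $G$.

In particular, a nonzero phase that vanishes on a nonempty open set has
nonzero flux.
\end{lemma}

\begin{proof}
Let $\tau B\Subset G$, and suppose that $v=0$ on a subset of $B$ of positive
measure. The function $\log(1+v/\eps)$ vanishes on the same subset. By the
Poincar\'e inequality, its integral over $B$ stays bounded as $\eps\to0$.
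Hence $v=0$ a.e.\ in $B$. Thus one of the two alternatives holds near each
point, and by connectedness it is always the same one. For a phase with zero
flux, the assumption holds in $G=\Om$ by Lemma~\ref{log}.
\end{proof}

\section{Overlap estimates for fluxes}\label{sect:overlap}

Let $\sigma_1,\dots,\sigma_m$ be Radon measures, and put
\begin{equation}\label{h}
\sigma=\sigma_1+\dots+\sigma_m,\qquad h_i=\frac{d\sigma_i}{d\sigma}.
\end{equation}
We say that the measures have \emph{overlap at most} $q$ if, at
$\sigma$-almost every point, at most $q$ of the densities $h_i$ are positive.
In this section we bound the overlap for the fluxes of disjoint phases. A phase
cannot decay faster than $r^{p'}$ at a typical point of its flux. On the other
hand, many disjoint phases cannot all decay this slowly at the same point.

\begin{lemma}\label{overlap}
There is a constant $q\geq1$, depending only on the data, such that the fluxes
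of any finite family of disjoint phases have overlap at most $q$. In the
Euclidean case one can take $q=C(n,p)\Lambda^{(n-1)/p}$.
\end{lemma}

\begin{proof}
By \eqref{density} and \eqref{fluxbound}, each phase $v_i$ satisfies
\begin{equation}\label{slow}
\liminf_{r\to0}r^{-p'}M_{v_i}(x,r)>0
\end{equation}
for all $x$ outside a Borel set of $\sigma_{v_i}$-measure zero. On that set
$h_i=0$ holds $\sigma$-almost everywhere. It is therefore enough to prove that
$m\leq q$ if disjoint phases $v_1,\dots,v_m$ satisfy \eqref{slow} at a common
point $x$.

Let $\gamma=(1-1/\kappa)/p$, let $r$ be small, and put
\[
\theta_i=\frac{\mu(B(x,r)\cap\{v_i>0\})}{\mu(B(x,r))}.
\]
H\"older's inequality and \eqref{RH} give
$M_{v_i}(x,r)\leq C_0\theta_i^\gamma M_{v_i}(x,2r)$, where $C_0$ depends only
on the data. Since $\sum\theta_i\leq1$, we have $\prod\theta_i\leq m^{-m}$.
The geometric mean $P(r)$ of the numbers $M_{v_i}(x,r)$ thus satisfies
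\[
P(r)\leq C_0m^{-\gamma}P(2r)
\]
for all small $r$. We iterate this and compare with \eqref{slow}. The result
is $C_0m^{-\gamma}\geq2^{-p'}$, that is, $m\leq(2^{p'}C_0)^{1/\gamma}$.

In the Euclidean case we use Carleman's method and work on the spheres
$S_r=\partial B(x,r)$. For the rest of the proof, $C$ and $c$ depend only on
$n$ and $p$. We may assume that $m\geq4$. Put
\[
K_i(r)=\int_{B(x,r)}\bigl(F(\nabla v_i)+v_i^p\bigr)\,dy.
\]
Use \eqref{star} with $g(t)=t$ and with radial cutoff functions tending to
$\chi_{B(x,r)}$. For almost every $r$ we obtain
\[
K_i(r)\leq\int_{S_r}v_i|\cA(\nabla v_i)|\,dS
+(1+\|W\|_\infty)\int_{B(x,r)}v_i^p\,dy.
\]
By Friedrichs' inequality, the last integral is at most
$Cr^pK_i(r)+Cr\int_{S_r}v_i^p\,dS$. Hence, for almost every small $r$,
\begin{equation}\label{carleman}
K_i(r)\leq2\Lambda^{1/p}\|v_i\|_{L^p(S_r)}K_i'(r)^{1/p'}
+r^{1-p}\|v_i\|_{L^p(S_r)}^p.
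\end{equation}
For at least $m/2$ indices $i$, the set $\{v_i>0\}$ occupies a fraction at
most $2/m\leq1/2$ of $S_r$. For these indices, the Faber--Krahn inequality on
the sphere gives
\[
\|v_i\|_{L^p(S_r)}\leq Crm^{-1/(n-1)}K_i'(r)^{1/p}.
\]
Then \eqref{carleman} becomes
$K_i(r)\leq C\Lambda^{1/p}m^{-1/(n-1)}rK_i'(r)$. All the $K_i$ are positive
and nondecreasing, so
\[
\frac d{dr}\Bigl(\frac1m\sum_{i=1}^m\log K_i(r)\Bigr)\geq\frac\beta r,
\qquad\beta=c\Lambda^{-1/p}m^{1/(n-1)}.
\]
The geometric mean of the $K_i(r)$ is therefore $O(r^\beta)$ as $r\to0$. By
\eqref{slow}, it is bounded below by a multiple of $r^{n+pp'}$. Hence
$\beta\leq n+pp'$, which is the desired bound on $m$.
\end{proof}

\section{Triple points for coefficients of small oscillation}
\label{sect:triple}

In this section we consider the Euclidean case and reduce the overlap to two.
The first step is a converse to \eqref{fluxbound}, which bounds a phase by its
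flux. It provides the compactness needed for a blow-up argument.

We use the following scaling. If $v$ is a phase, then $y\mapsto v(x+ry)$ is a
phase for the integrand $F(x+ry,\xi)$ and the potential $r^pW(x+ry)$. Its flux
is $E\mapsto r^{p-n}\sigma_v(x+rE)$.

\begin{lemma}\label{harnack}
Let $v$ be a phase and let $B=B(x,r)$, where $4B\Subset\Om$ and
$r^p\|W\|_\infty\leq1$. Assume that $|B\cap\{v=0\}|\geq\vartheta|B|$ for some
$\vartheta>0$. Then
\[
\sup_Bv\leq C\bigl(r^{p-n}\sigma_v(4B)\bigr)^{1/(p-1)},
\qquad C=C(n,p,\Lambda,\vartheta).
\]
\end{lemma}

\begin{proof}
By scaling and homogeneity, it suffices to prove that $\sup_{B_1}v\leq C$ when
$B=B_1$ and $\sigma_v(B_4)\leq1$. We check the assumptions of Lemma~\ref{BG}
for $f=1+v$.

Lemma~\ref{log} gives $\int_{B_2}|\nabla\log f|^p\,dx\leq C$. The nonnegative
function $\log f$ vanishes on a set of measure at least $\vartheta|B_1|$. So
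$\int_{B_2}\log f\,dx\leq C$ by the Poincar\'e inequality. This implies the
second assumption.

Next let $s>0$ be such that $\beta=s-p+1$ satisfies
\begin{equation}\label{gap}
|\beta|\geq(p-1)(1-\kappa^{-1/2}).
\end{equation}
Let $1\leq r<R\leq2$. Choose $\eta\in\Lip_c(B_R)$ with $0\leq\eta\leq1$,
$\eta=1$ on $B_r$ and $|\nabla\eta|\leq2/(R-r)$. With $g(t)=(1+t)^\beta$ and
$\phi=\eta^p$, formula \eqref{star} gives
\begin{align*}
|\beta|\int f^{s-p}F(\nabla f)\eta^p\,dx
&\leq p\Lambda^{1/p}\int\bigl(f^{s-p}F(\nabla f)\eta^p\bigr)^{1/p'}
f^{s/p}|\nabla\eta|\,dx\\
&\qquad+\int f^s\eta^p\,dx+\sigma_v(B_4).
\end{align*}
Since $f\geq1$, the last term is at most $C\int_{B_R}f^s\,dx$. We use Young's
inequality and then apply \eqref{sob} to $\eta f^{s/p}$. This yields
\begin{equation}\label{step}
\Bigl(\int_{B_r}f^{\kappa s}\,dx\Bigr)^{1/\kappa}
\leq\frac{C(1+s)^p}{(R-r)^p}\int_{B_R}f^s\,dx.
\end{equation}

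Now let $s\in(0,1]$ be arbitrary. Choose $s_0\in(s/\kappa,s]$ of the form
$(p-1)\kappa^{l+1/2}$ with $l\in\mathbb Z$. Every exponent $s_j=\kappa^js_0$
satisfies \eqref{gap}, and $1+s_j\leq2\kappa^j$. Put
\[
r_j=r+2^{-j}(R-r),\qquad
Y_j=\Bigl(\int_{B_{r_j}}f^{s_j}\,dx\Bigr)^{\kappa^{-j}}.
\]
By \eqref{step}, we have
$Y_{j+1}\leq\bigl(C(2\kappa)^{jp}(R-r)^{-p}\bigr)^{\kappa^{-j}}Y_j$. Iteration
gives
\[
\sup_{B_r}f^{s_0}\leq C(R-r)^{-p\kappa/(\kappa-1)}\int_{B_R}f^{s_0}\,dx,
\]
with $C$ independent of $s$. We raise this to the power $s/s_0\in[1,\kappa)$
and use H\"older's inequality. The first assumption of Lemma~\ref{BG} follows,
with $\theta=p\kappa^2/(\kappa-1)$.
\end{proof}

In the rest of this section $F(x,\xi)=(A(x)\xi\cdot\xi)^{p/2}$, where $A$ is
symmetric and \eqref{F} holds. We next show that three disjoint phases cannot
have nearly equal fluxes if $A$ is nearly constant, or if the fluxes nearly
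lie on a hyperplane.

\begin{lemma}\label{compact}
There is $\delta_0=\delta_0(n,p,\Lambda)>0$ for which the following situation
is impossible. The functions $v_1,v_2,v_3$ are disjoint phases in $B_{17}$,
$\|W\|_\infty\leq\delta_0$, and $\sigma$ is a Radon measure with
\[
\sigma(B_1)=1,\qquad\sigma(B_{16})\leq16^{n+1},\qquad
|\sigma_{v_i}-\sigma|(B_{16})\leq\delta_0
\]
for $i=1,2,3$. Moreover, one of the following holds:
\begin{enumerate}
\item[(a)] $\fint_{B_{16}}|A-A_{B_{16}}|\,dx\leq\delta_0$;
\item[(b)] $\sigma(\{x\in B_{16}:|x\cdot e|>\delta_0\})\leq\delta_0$ for some
unit vector $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that such objects $A^j$, $W^j$, $v_i^j$ and $\sigma^j$ exist with
$1/j$ in place of $\delta_0$. We take $j$ large and pass to subsequences
without comment. By \eqref{fluxbound},
\begin{equation}\label{nonzero}
\int_{B_2}(v_i^j)^p\,dx\geq c,\qquad i=1,2,3.
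\end{equation}
One of the phases, say $v_1^j$, vanishes on at least half of $B_4$. By
Lemma~\ref{harnack}, $v_1^j\leq C$ in $B_4$. Then \eqref{nonzero} gives
$|B_2\cap\{v_1^j>0\}|\geq c$. The other two phases vanish on this set, so
Lemma~\ref{harnack} bounds them in $B_4$ as well.

By \eqref{cacc}, we may assume that $v_i^j\to v_i$ weakly in $W^{1,p}(B_2)$,
strongly in $L^p(B_2)$, and almost everywhere. The limits are nonnegative,
they are nonzero by \eqref{nonzero}, and their pairwise products vanish. We
may also assume that $\sigma^j$ converges weakly in $B_2$ to a measure
$\sigma$. The three fluxes then converge to $\sigma$ too.

Suppose first that (b) holds for all $j$, with unit vectors $e^j\to e$. Let
$G$ be one of the two half balls $B_2\cap\{\pm x\cdot e>0\}$. The fluxes of
any compact subset of $G$ tend to zero. Lemma~\ref{log} and lower
semicontinuity therefore give
\[
\int|\nabla\log(v_i+\eps)|^p\eta^p\,dx\leq C\int|\nabla\eta|^p\,dx
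\]
for all $0\leq\eta\in\Lip_c(G)$ and $\eps>0$. By Lemma~\ref{dichotomy}, each
$v_i$ is positive almost everywhere in at least one half ball. Two of the
three functions must share a half ball, which is a contradiction.

Suppose next that (a) holds for all $j$. We may assume that $A^j$ converges
almost everywhere in $B_2$ to a constant positive definite matrix $A^\infty$.
Let $\cA^j$ and $\cA^\infty$ be the corresponding vector fields. We claim that
\begin{equation}\label{limit}
\dv\cA^\infty(\nabla v_i)=\sigma\quad\text{in }B_2,\qquad i=1,2,3.
\end{equation}
To prove this we use the truncation argument of Boccardo and Murat \cite{BM}.
We drop the index $i$. By \eqref{star} and mollification,
\[
\Bigl|\int\cA^j(\nabla v^j)\cdot\nabla\phi\,dx\Bigr|\leq C\|\phi\|_\infty
\]
for all bounded $\phi\in W^{1,p}(B_2)$ with compact support. Take
$\phi=\eta T_t(v^j-v)$, where $0\leq\eta\in\Lip_c(B_2)$ and $T_t$ is the
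truncation at the levels $\pm t$. Note that
$\cA^j(\nabla v)\to\cA^\infty(\nabla v)$ in $L^{p'}$, and that
$\nabla T_t(v^j-v)\to0$ weakly in $L^p$. Hence the functions
\[
E_j=\bigl(\cA^j(\nabla v^j)-\cA^j(\nabla v)\bigr)\cdot(\nabla v^j-\nabla v)
\geq0
\]
satisfy
\[
\limsup_{j\to\infty}\int_{\{|v^j-v|<t\}}\eta E_j\,dx\leq C_\eta t
\]
for every $t>0$. Since $|\{|v^j-v|\geq t\}|\to0$, it follows that $E_j\to0$
locally in measure. We have
\[
E_j\geq c\bigl(|\nabla v^j|+|\nabla v|\bigr)^{p-2}|\nabla v^j-\nabla v|^2,
\]
and the gradients are bounded in $L^p$. Thus $\nabla v^j\to\nabla v$ locally
in measure, and $\cA^j(\nabla v^j)\to\cA^\infty(\nabla v)$ in $L^1\loc$.
Passing to the limit in \eqref{star} with $g=1$ proves \eqref{limit}.

Put $w_l=v_1-v_l$ for $l=2,3$. At almost every point, one of $\nabla v_1$ and
$\nabla v_l$ vanishes. Hence
$\cA^\infty(\nabla w_l)=\cA^\infty(\nabla v_1)-\cA^\infty(\nabla v_l)$, and
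this field is divergence free by \eqref{limit}. After a linear change of
variables, $w_2$ and $w_3$ are $p$-harmonic in an ellipsoid. In particular,
they are of class $C^1$ \cite{To}. Their common positive part is $v_1$, and
their negative parts are $v_2$ and $v_3$.

The open set $\{v_1>0\}$ is neither empty nor the whole ellipsoid. So it
contains a ball whose boundary passes through an interior point $y$ of the
ellipsoid with $w_2(y)=0$. In this ball $w_2=w_3>0$. Hopf's lemma \cite{Va}
gives $\nabla w_2(y)=\nabla w_3(y)\neq0$. Both functions are therefore
negative at $y-t\nabla w_2(y)$ for small $t>0$. This contradicts $v_2v_3=0$.
\end{proof}

\begin{lemma}\label{triple}
If $A$ has oscillation at most $\delta_0/2$, then the fluxes of any finite
family of disjoint phases have overlap at most two.
\end{lemma}

\begin{proof}
We use the notation \eqref{h}. By \eqref{star}, we have
$|\int\phi\,d\sigma|\leq C_K\|\phi\|_{W^{1,p}}$ for Lipschitz functions
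supported in a compact set $K\subset\Om$. Hence $\sigma$ vanishes on sets of
zero $p$-capacity.

Suppose that three densities, say $h_1$, $h_2$ and $h_3$, are all positive on
a set of positive $\sigma$-measure. By \eqref{density} and the
Lebesgue--Besicovitch differentiation theorem, this set contains a point $x$
with the following properties:
\begin{enumerate}
\item[(i)] $\liminf_{r\to0}r^{-n}\sigma(B(x,r))>0$;
\item[(ii)] $x$ is a Lebesgue point of $h_1$, $h_2$ and $h_3$ with respect to
$\sigma$;
\item[(iii)] either the inequality in Definition~\ref{def:osc} holds at $x$,
or $x$ lies on a $C^1$ hypersurface $\Gamma$ with
$\sigma(B(x,r)\setminus\Gamma)=o(\sigma(B(x,r)))$.
\end{enumerate}
Keep $\sigma$ fixed, and multiply $v_i$ by $h_i(x)^{-1/(p-1)}$ for $i=1,2,3$.
By (ii), the new phases satisfy
\[
|\sigma_{v_i}-\sigma|(B(x,r))=o(\sigma(B(x,r)))\qquad\text{as }r\to0.
\]
There are arbitrarily small $r$ with
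$\sigma(B(x,16r))\leq16^{n+1}\sigma(B(x,r))$, since otherwise iteration would
contradict (i). For such an $r$, rescale $B(x,r)$ to $B_1$, and rescale
$\sigma$ in the same way as the fluxes. Then multiply the three phases by a
common constant $t$, and $\sigma$ by $t^{p-1}$, so that $\sigma(B_1)=1$. If
$r$ is small enough, we arrive at the situation excluded by
Lemma~\ref{compact}. The first alternative in (iii) gives (a). The second gives
(b), with $e$ normal to $\Gamma$ at $x$.
\end{proof}

\section{Nodal domain theorems}\label{sect:courant}

It remains to connect the fluxes with the spectrum. Every linear combination
of the nodal pieces of an eigenfunction has Rayleigh quotient $\lambda$. If the
fluxes of the pieces are independent, then none of these combinations is a
critical point, and they can all be pushed below the level $\lambda$. A
deformation of this kind is also used in \cite{DR}.

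\begin{lemma}\label{rank}
Let $u$ be an eigenfunction with eigenvalue $\lambda\leq\lambda_k$. Let
$U_1,\dots,U_\ell$ be distinct nodal domains, and put $v_i=|u|\chi_{U_i}$. If
the fluxes of $v_1,\dots,v_\ell$ are linearly independent, then
$\ell\leq k-1$.
\end{lemma}

\begin{proof}
The functional
\[
J(w)=\int_\Om\bigl(F(Dw)-W|w|^p\bigr)\,d\mu,\qquad W=\lambda\rho-V,
\]
is even and of class $C^1$ on $\cV$. By Lemma~\ref{piece} we may test
\eqref{eq} with $v_i$, which gives $J(v_i)=0$. For $a\in S^{\ell-1}$, put
$w_a=\sum a_iv_i$. Since the phases are disjoint, we have $J(w_a)=0$ and
\[
J'(w_a)\phi=-p\sum_{i=1}^\ell|a_i|^{p-2}a_i\int_\Om\phi\,d\sigma_{v_i},
\qquad\phi\in\Lip_c(\Om).
\]
By independence, for each $a$ this is nonzero for some $\phi$. By compactness
of the sphere, there are $\phi_1,\dots,\phi_L\in\Lip_c(\Om)$ such that
\[
\psi_a=\sum_{j=1}^L\bigl(J'(w_a)\phi_j\bigr)\phi_j
\]
satisfies $J'(w_a)\psi_a>0$ for all $a$. The map $a\mapsto\psi_a$ is odd and
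continuous. The function $(t,a)\mapsto J'(w_a-t\psi_a)\psi_a$ is continuous,
so there is $t>0$ with $J(w_a-t\psi_a)<0$ for all $a$. Thus
$a\mapsto w_a-t\psi_a$ is an odd continuous map into $\cV\setminus\{0\}$ on
which the Rayleigh quotient is less than $\lambda$. Hence
$\lambda_\ell<\lambda\leq\lambda_k$, and so $\ell<k$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, and let $X$ be a complete metric space with a doubling
measure and a $(1,p)$-Poincar\'e inequality. Let $\Om\subset X$ be open and
connected, and let $F$ be as in \eqref{F}. If $u$ is a Dirichlet or Neumann
eigenfunction with eigenvalue $\lambda\leq\lambda_k$, where $k\geq2$, then
\[
\nu(u)\leq q(k-1),\qquad q=q(p,\Lambda,C_\mu,C_P,\tau).
\]
In the Euclidean case one can take $q=C(n,p)\Lambda^{(n-1)/p}$.
\end{theorem}

\begin{proof}
We may assume that $\nu(u)\geq2$. Take any finite number $m\geq2$ of distinct
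nodal domains $U_i$, and let $\sigma_i$ be the flux of $|u|\chi_{U_i}$. These
measures are nonzero by Lemma~\ref{dichotomy}. They have overlap at most $q$
by Lemma~\ref{overlap}.

With the notation \eqref{h}, put
\[
E_S=\{x\in\Om:h_i(x)>0\text{ if and only if }i\in S\}
\]
for $S\subset\{1,\dots,m\}$. The sets $S$ with $\sigma(E_S)>0$ have at most
$q$ elements each. They cover $\{1,\dots,m\}$, because no $\sigma_i$ is zero.
Choose a minimal subcover $S_1,\dots,S_\ell$. Then $m\leq q\ell$. By
minimality, each $S_j$ contains an index $i_j$ that lies in no other member of
the subcover. Therefore $\sigma_{i_j}(E_{S_l})$ is positive for $l=j$ and zero
for $l\neq j$. It follows that $\sigma_{i_1},\dots,\sigma_{i_\ell}$ are
linearly independent. By Lemma~\ref{rank}, $m\leq q\ell\leq q(k-1)$.
\end{proof}

\begin{remark}
In metric spaces the form of this bound cannot be improved. This is shown by a
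variant of Friedman's star graph \cite{Fr}. Take a path with $k-1$ vertices
and edges of unit length. Attach $m\geq2$ further unit edges to each vertex,
and impose Dirichlet conditions at their free ends. For the Laplacian on this
metric graph, the data depend only on $m$. Let $u=0$ on the path. On the
attached edges let $u$ be nonzero multiples of $\sin\pi t$, where $t$ is the
distance from the path and the coefficients have sum zero at each vertex. Then
$u$ is an eigenfunction with eigenvalue $\pi^2$, and $\nu(u)=m(k-1)$. Functions
that vanish at the $k-1$ vertices have Rayleigh quotient at least $\pi^2$, so
$\pi^2\leq\lambda_k$.
\end{remark}

\begin{theorem}\label{thm:two}
Let $n\geq2$, $1<p<\infty$ and $\Lambda\geq1$. There is
$\delta=\delta(n,p,\Lambda)>0$ with the following property. Let
$\Om\subset\R^n$ be open and connected. Let
$F(x,\xi)=(A(x)\xi\cdot\xi)^{p/2}$ satisfy \eqref{F}, where $A$ is symmetric
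and has oscillation at most $\delta$. If $u$ is a Dirichlet or Neumann
eigenfunction with eigenvalue $\lambda\leq\lambda_k$, where $k\geq2$, then
\[
\nu(u)\leq2(k-1).
\]
If, in addition, $u$ is not a sum of two nonzero solutions whose product
vanishes identically, then $\nu(u)\leq k$.
\end{theorem}

\begin{proof}
Take $\delta=\delta_0/2$. By Lemma~\ref{triple}, the proof of
Theorem~\ref{thm:main} applies with $q=2$. This gives the first claim.

For the second claim, assume that $m=\nu(u)\geq2$. Write
$u=\sum_{i=1}^m\eps_iv_i$, where $v_i=|u|\chi_{U_i}$ and $\eps_i=\pm1$. Since
the phases are disjoint, a partial sum $\sum_{i\in I}\eps_iv_i$ is a solution
if and only if $\sum_{i\in I}\eps_i\sigma_i=0$. In particular
$\sum\eps_ih_i=0$ holds $\sigma$-almost everywhere, while $\sum h_i=1$. By
Lemma~\ref{triple}, at $\sigma$-almost every point exactly two densities $h_i$
and $h_j$ are positive. They are equal, and $\eps_i=-\eps_j$.

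Join $i$ and $j$ by an edge if $\sigma(E_{\{i,j\}})>0$. Then
$\sum t_i\eps_i\sigma_i=0$ if and only if $t_i=t_j$ for every edge. If this
graph were disconnected, a component and its complement would split $u$ into
two nonzero solutions with vanishing product. So the graph is connected, and
the linear relations among the $\sigma_i$ form a space of dimension one. Thus
$m-1$ of the fluxes are linearly independent, and Lemma~\ref{rank} gives
$m\leq k$.
\end{proof}

\begin{remark}
A matrix $A$ has oscillation zero if it is locally in VMO, or if it is
continuous at each point outside countably many $C^1$ hypersurfaces. The same
is true if $A\in W^{1,p}\loc(\Om)$, since Sobolev functions have Lebesgue
points outside a set of zero $p$-capacity. In these cases
Theorem~\ref{thm:two} applies for every $\Lambda$. It also applies to all
measurable $A$ once $\Lambda\leq2$ is so close to $1$ that
$|A-I|\leq\delta(n,p,2)/2$.
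\end{remark}

\end{document}
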